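\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Credit Cycles, Bubble Necessity,\\ and Stationary Asset Price Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize when a rational bubble on land is impossible, possible, or necessary in a production economy with infinitely lived agents, leverage constraints, endogenous rents, and recurrent aggregate shocks. The characterization covers all equilibria, including those with sunspots, and is complete up to one knife-edge. It rests on a minimized spectral radius and on the growth rate of the economy under a measure that overweights states in which land is valuable. The price--rent ratio is instead governed by growth under the true measure. Bubble necessity therefore does not require unbalanced growth. Arbitrarily rare credit booms can make the unique equilibrium bubbly at every date while the price--rent ratio is stationary and ergodic. Conversely, the ratio can explode almost surely although no equilibrium has a bubble.

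\medskip
\noindent\textbf{Keywords:} aggregate risk, bubble necessity, credit cycles, leverage, rational bubbles, stationarity.

\medskip
\noindent\textbf{JEL codes:} D53, E44, G12, O41.
\end{abstract}

\section{Introduction}

Credit booms come and go, and investors know it. A theory that attributes bubbles to credit should therefore say what happens when agents anticipate both the boom and the contraction that follows. Must a dividend-paying asset then trade above the present value of its dividends? And can we tell from the long-run behavior of its price?

The theory of bubble necessity answers these questions when there is no aggregate risk. \citet{HT2025a} prove in several workhorse models that every equilibrium is bubbly if $R<G_d<G$, where $R$ is the bubbleless interest rate, $G_d$ is dividend growth, and $G$ is economic growth. \citet{HJT} show that relaxing a leverage constraint can trigger unbalanced growth and a land bubble. For their closed economy, they construct equilibria locally and treat changes in leverage as unanticipated. The lesson drawn from this literature is that bubbles on real assets are nonstationary phenomena, in which the price--dividend ratio diverges \citep{HT2024a,HT2024b}.

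We study the closed economy of \citet{HJT} when leverage, the distribution of investment opportunities, and technology follow a finite Markov chain that agents understand. Theorem~\ref{thm:main} classifies this economy using two objects computed from primitives. The first is a function $\rho(\theta)$. In an economy without land, $\rho(\theta)^t$ is the order of the present value of a claim that pays aggregate wealth raised to the power $1-\theta$ at date $t$. Rents correspond to an exponent $\theta=\eta>0$. The second is a number $L^*$, the mean logarithmic growth rate of an economy in which land is a pure store of value. This mean is taken under the \emph{bubble measure}, which weights each transition by the share of land in wealth after it. We prove that a bubble is possible if and only if $\rho(0)>1$ and $L^*>0$. Except when the minimum below equals one, a bubble is necessary if and only if
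\begin{equation}
 \min_{0\le\theta\le\eta}\rho(\theta)>1\qquad\text{and}\qquad L^*>0. \label{eq:necessity}
\end{equation}
The existence and necessity of a bubble are established for large initial capital, and for all initial capital under an explicit takeoff condition. We impose no restriction on the long-run behavior of equilibria.

Neither half of \eqref{eq:necessity} is the obvious extension of $R<G_d<G$. One might expect a bubble to be necessary whenever the landless economy outgrows rents and assigns them an infinite present value. This is false, because the minimum in \eqref{eq:necessity} can be interior. One might also expect the relevant growth rate to be the one that the economy experiences. This is false too. Theorem~\ref{thm:longrun} shows that the price--rent ratio is governed by $L$, the mean of the same growth rates under the true probabilities, and $L$ and $L^*$ can have opposite signs.

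When $L<0<L^*$, a bubble can be necessary in an economy that does not grow. Proposition~\ref{prop:rare} shows that this happens when credit booms are persistent enough, however rarely they begin. Under the conditions of Theorem~\ref{thm:unique}, the equilibrium is unique and has an ergodic distribution, so the price--rent ratio, the rent share, and the bubble are all stationary. When $L^*\le0<L$, the price--rent ratio can diverge almost surely while land is priced at its fundamental value. Proposition~\ref{prop:iid} shows that this case arises under the exponential productivity distribution used by \citet{HJT}. Divergence of the price--dividend ratio is thus neither necessary nor sufficient for a bubble, even when the only shock is to leverage.

\subsection{Related Literature}

\paragraph{Bubble necessity}
\citet{SW1997} give general conditions that rule out bubbles. The idea that a low interest rate can instead force one appears in \citet{Tirole1985}, and \citet{PT2026} show that his claim needs restrictions on initial conditions. Three papers with aggregate risk are closest to ours. \citet{BC2019} prove that liquidity does not vanish as collateral becomes scarce, provided that there are enough gains from trade. Our Lemma~\ref{lem:floor} is in the same spirit. \citet{HT2025b} give a sufficient condition for land overvaluation in an overlapping generations model where the price is a fixed fraction of the wage. Their condition makes the price--rent ratio diverge. \citet{HKT} characterize bubbles in a model where unbalanced growth ends permanently at a random date. Their bubble is sustained by a path of probability zero, which anticipates one feature of our mechanism, but it disappears once growth becomes balanced. Here regimes recur, the price and the capital stock feed back on each other, and the bubble persists in the ergodic set.

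\paragraph{Stochastic bubbles}
\citet{Weil1987} and \citet{GHJ2023} study collapsing and recurrent bubbles on assets without dividends. \citet{BW1982} and \citet{Evans1991} append recurrent bubbles to a present value model with a constant discount rate. In all of these models, fundamental valuation remains a solution. Bubbles also arise in \citet{MP2001} through unbounded risk aversion, and in \citet{Hugonnier2012} and \citet{Larsen2026} through limited participation in continuous time. Our model has discrete time, log utility, and unique state prices for aggregate risk. The criterion of \citet[Proposition~7]{Montrucchio2004}, that a bubble exists exactly when dividend yields are summable, concerns deterministic economies. Our results show that it cannot be applied path by path under the true measure, which matters for interpreting tests for explosive prices \citep{PSY2015}.

\paragraph{Methods}
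Spectral radius conditions are familiar from \citet{AP1991} and \citet{BS2021}. The bubble measure is an eigenvector change of measure in the manner of \citet{HS2009}. The minimization over $\theta$ parallels the spreading speed formula of \citet{Weinberger1982} for monotone recursions. We do not use these results, since our growth rates depend on the unknown price.

\section{Model}\label{sec:model}

\subsection{Agents, technology, and markets}

\paragraph{Aggregate risk}
The aggregate state $s_t$ takes values in a finite set $S$. It has an irreducible transition matrix $\Pi$ with stationary distribution $\mu$. Aggregate information is a filtration $(\cF_t)$ such that $\cF_0$ is trivial, $s_t$ is adapted, and $\Pr(s_{t+1}=s'\mid\cF_t)=\Pi(s_t,s')$. The filtration may contain arbitrary sunspots. We write $\E_t$ for expectation given $\cF_t$.

\paragraph{Agents}
A unit mass of agents maximize $\E\sum_{t\ge0}\beta^t\log c_{it}$, where $\beta\in(0,1)$. At date $t$, agent $i$ draws a productivity $z_{it}$ from the cdf $\Phi_{s_t}$. Given $s_t$, the draw is independent of other draws and of all aggregate information, and an exact law of large numbers applies. Investing $i_{it}\ge0$ goods yields $z_{it}i_{it}$ units of capital at $t+1$. The leverage limit is $\lambda_{s_t}$.

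\begin{asmp}\label{asmp:Phi}
For each $s$, we have $\lambda_s>1$, and $\Phi_s$ has a finite mean and a density. The density vanishes below some $\underline z_s\ge0$ and is continuous and positive on $(\underline z_s,\infty)$.
\end{asmp}

\paragraph{Production}
Land is in unit supply. Competitive firms combine it with capital $K$ under constant returns. Output, including undepreciated capital, is $F_s(K)$. Capital earns $F_s'(K)$, and land earns the rent $D_s(K)\coloneqq F_s(K)-KF_s'(K)$. Let $\sigma_s(K)\coloneqq D_s(K)/F_s(K)$ be the rent share.

\begin{asmp}\label{asmp:F}
Each $F_s$ is positive, concave, and continuously differentiable on $(0,\infty)$, with $F_s'(K)\to m_s>0$ as $K\to\infty$. There are $c,C>0$ and $\eta\in(0,1]$ such that $c(1+K)^{-\eta}\le\sigma_s(K)\le C(1+K)^{-\eta}$.
\end{asmp}

Examples are $F(K)=mK+D$, with $\eta=1$, and $F(K)=K^\alpha+(1-\delta)K$, with $\eta=1-\alpha$. CES technologies with elasticity of substitution above one also qualify. Both assumptions are maintained throughout.

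\paragraph{Markets and leverage}
Agents trade land and one-period claims contingent on aggregate information. Claims are priced by a stochastic discount factor $M_{t+1}>0$. A portfolio with payoff $y_{i,t+1}$ costs $a_{it}=\E_t[M_{t+1}y_{i,t+1}]$. An agent with wealth $w_{it}$ faces the constraints
\begin{gather*}
 c_{it}+i_{it}+a_{it}=w_{it},\qquad 0\le i_{it}\le\lambda_{s_t}(i_{it}+a_{it}),\\
 w_{i,t+1}=F_{s_{t+1}}'(K_{t+1})z_{it}i_{it}+y_{i,t+1}\ge0.
\end{gather*}
Idiosyncratic risk cannot be insured. With a single state, this is the general model of \citet{HJT}, apart from regularity conditions.

\paragraph{Individual behavior}
A unit of next-period capital is worth $1/\bar z_t\coloneqq\E_t[M_{t+1}F'_{s_{t+1}}(K_{t+1})]$. The market value of $w_{i,t+1}$ is therefore at most $\chi_{it}(w_{it}-c_{it})$, where $\chi_{it}\coloneqq1+\lambda_{s_t}(z_{it}/\bar z_t-1)^+$. The optimal plan invests up to the limit if $z_{it}>\bar z_t$, does not invest otherwise, and sets\footnote{Any feasible plan $(\hat c,\hat w)$ with the same initial wealth satisfies $\beta\E[\hat w_{i,t+1}/w_{i,t+1}]\le\E[(\hat w_{it}-\hat c_{it})/w_{it}]$. Summing gives $\E\sum_t\beta^t\hat c_{it}/c_{it}\le1/(1-\beta)$, and $\log x\le x-1$ proves optimality. If $F_s$ does not depend on $s$, the equilibrium portfolios consist of land and a riskless bond only.}
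\begin{equation}
 c_{it}=(1-\beta)w_{it},\qquad w_{i,t+1}=\beta\chi_{it}w_{it}/M_{t+1}. \label{eq:policy}
\end{equation}

\subsection{Equilibrium}

Let $P_t$ be the ex-dividend land price, $D_t\coloneqq D_{s_t}(K_t)$ the rent, and $W_t\coloneqq F_{s_t}(K_t)+P_t$ aggregate wealth. Define the shares
\begin{equation*}
 p_t\coloneqq\frac{P_t}{W_t},\qquad n_t\coloneqq\frac{P_t+D_t}{W_t}=p_t+(1-p_t)\sigma_{s_t}(K_t).
\end{equation*}
Saving that is not invested must be held in land. Hence $\bar z_t=z_{s_t}(p_t)$, where for $p\in[0,\beta)$ the cutoff $z_s(p)$ solves
\begin{equation}
 \beta\lambda_s[1-\Phi_s(z_s(p))]=\beta-p. \label{eq:cutoff}
\end{equation}
Let $e_s(z)\coloneqq\E[Z\mid Z\ge z]/z$ for $Z\sim\Phi_s$, and define
\begin{align*}
 J_s(p)&\coloneqq\beta\lambda_s\int_{z_s(p)}^\infty z\,d\Phi_s(z),& A_s(p)&\coloneqq\frac{J_s(p)}{1-p},& G_s(p)&\coloneqq pz_s(p)+J_s(p),\\
 \kappa_s(p)&\coloneqq\frac{G_s(p)}{z_s(p)},& h_s(p)&\coloneqq\frac{p}{\kappa_s(p)}.
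\end{align*}
Equivalently, $\kappa_s(p)=p+(\beta-p)e_s(z_s(p))>\beta$. All these functions are continuously differentiable on $[0,\beta)$, and $z_s'>0$. Since $J_s'=-z_s$, we obtain
\begin{equation}
 G_s'=pz_s'\ge0,\qquad \kappa_s'=-J_sz_s'/z_s^2<0,\qquad 1-h_s=J_s/G_s. \label{eq:monotone}
\end{equation}
As $p\to\beta$, we have $G_s\to\infty$ and $\kappa_s\to\beta$. Thus $h_s$ is an increasing bijection from $[0,\beta)$ onto $[0,1)$. We denote its inverse by $\Gamma_s$.

Aggregating investment gives $K_{t+1}=J_{s_t}(p_t)W_t$. The cross-sectional mean of $\beta\chi_{it}$ is $\kappa_{s_t}(p_t)$, so aggregating \eqref{eq:policy} gives
\begin{equation}
 M_{t+1}=\kappa_{s_t}(p_t)W_t/W_{t+1}. \label{eq:SDF}
\end{equation}
The pricing equation for land, $P_t=\E_t[M_{t+1}(P_{t+1}+D_{t+1})]$, becomes $h_{s_t}(p_t)=\E_tn_{t+1}$. The pricing equation for capital becomes
\begin{equation}
 G_{s_t}(p_t)W_t\E_t\left[F_{s_{t+1}}'(K_{t+1})/W_{t+1}\right]=1. \label{eq:capital}
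\end{equation}
The two are equivalent, because $1-n_{t+1}=K_{t+1}F'_{s_{t+1}}(K_{t+1})/W_{t+1}$ and $1-h_s=J_s/G_s$. This leads to the following definition.

\begin{defn}\label{defn:eq}
Given $K_0>0$ and $s_0\in S$, an \emph{equilibrium} is an adapted process $(K_t,p_t)$ with $p_t\in(0,\beta)$ such that
\begin{subequations}
\begin{align}
 K_{t+1}&=A_{s_t}(p_t)F_{s_t}(K_t), \label{eq:K}\\
 p_t&=\kappa_{s_t}(p_t)\E_tn_{t+1}. \label{eq:p}
\end{align}
\end{subequations}
\end{defn}

The \emph{fundamental value} of land is $V_t\coloneqq\E_t\sum_{u>t}M_{t+1}\cdots M_uD_u$, and the \emph{bubble} is $B_t\coloneqq P_t-V_t\ge0$. It satisfies $B_t=\E_t[M_{t+1}B_{t+1}]$. An equilibrium is \emph{bubbly} if $B_0>0$. Otherwise it is \emph{fundamental}, and then $B_t=0$ for all $t$.

\section{Bubble necessity under aggregate risk}\label{sec:necessity}

\subsection{Two benchmark economies}

Our conditions refer to two limits of the model. In both, $F_s(K)=m_sK$. We write $r(\cdot)$ for the spectral radius.

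\paragraph{The landless economy}
If $p_t=0$, capital grows by the factor $g^0(s)\coloneqq m_sA_s(0)=m_sG_s(0)$ in state $s$. Define
\begin{equation*}
 \rho(\theta)\coloneqq r\left(\diag\left(\kappa_s(0)g^0(s)^{-\theta}\right)\Pi\right),\qquad\rmin\coloneqq\min_{0\le\theta\le\eta}\rho(\theta).
\end{equation*}
By \eqref{eq:SDF}, a claim that pays $W_t^{1-\theta}$ at date $t$ has present value of order $\rho(\theta)^t$ in this economy. The value $\theta=0$ corresponds to a claim on wealth and $\theta=\eta$ to a claim on rents.

\paragraph{The rentless economy}
If land is traded but pays no rent, a share $p(s)$ that depends only on the state satisfies \eqref{eq:p} exactly when it is a fixed point of
\begin{equation*}
 (\cT v)(s)\coloneqq\Gamma_s((\Pi v)(s)),\qquad v\in[0,\beta]^S.
\end{equation*}

\begin{lem}[Rentless economy]\label{lem:rentless}
If $\rho(0)\le1$, then $\cT^n(\beta\one)\to0$. If $\rho(0)>1$, then $\cT$ has a unique nonzero fixed point $p^*$. It is strictly positive, and $\cT^nv\to p^*$ for every strictly positive $v$.
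\end{lem}

\begin{proof}
The map $\cT$ is continuous and monotone, so $\cT^n(\beta\one)$ decreases to a fixed point. By irreducibility, a nonzero fixed point $v$ is strictly positive. It is an eigenvector of $\diag(\kappa_s(v(s)))\Pi$ with eigenvalue one. Since $\kappa_s$ is strictly decreasing, this forces $\rho(0)>1$, which proves the first claim.

If $\rho(0)>1$, small positive multiples $v$ of the Perron vector of $\diag(\kappa_s(0))\Pi$ satisfy $\cT v\ge v$. Their iterates increase to a positive fixed point. Suppose $v,w$ are positive fixed points and $R\coloneqq\max v/w>1$ is attained at $s$. Then $v(s)=\kappa_s(v(s))(\Pi v)(s)<\kappa_s(w(s))R(\Pi w)(s)=Rw(s)$, a contradiction. Uniqueness follows, and convergence follows by monotonicity.
\end{proof}

When $\rho(0)>1$, put $\kappa^*(s)\coloneqq\kappa_s(p^*(s))$ and $g^*(s)\coloneqq m_sA_s(p^*(s))$. The latter is the growth factor of capital in the rentless economy. The \emph{bubble measure} is the law of the Markov chain with transition matrix
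\begin{equation*}
 Q(s,s')\coloneqq\frac{\Pi(s,s')p^*(s')}{(\Pi p^*)(s)}=\kappa^*(s)\Pi(s,s')\frac{p^*(s')}{p^*(s)}.
\end{equation*}
Let $\mu^*$ be its stationary distribution, and define
\begin{equation*}
 L^*\coloneqq\sum_s\mu^*(s)\log g^*(s),\qquad L\coloneqq\sum_s\mu(s)\log g^*(s).
\end{equation*}
The next lemma links the two benchmarks.

\begin{lem}[Comparison of benchmarks]\label{lem:link}
If $\rho(0)>1$, then $\log\rho(\theta)>-\theta L^*$ for all $\theta\ge0$. In particular, $L^*\le0$ implies $\rmin>1$.
\end{lem}

\begin{proof}
Let $\psi$ be the Perron vector for $\rho(\theta)$ and put $u\coloneqq\psi/p^*$. Then $\rho(\theta)u(s)=[\kappa_s(0)/\kappa^*(s)]g^0(s)^{-\theta}(Qu)(s)$. Take logarithms, apply Jensen's inequality to $Qu$, and average with respect to $\mu^*$. Since $\kappa_s(0)>\kappa^*(s)$, we obtain $\log\rho(\theta)>-\theta\sum_s\mu^*(s)\log g^0(s)$.

It remains to show that $\sum_s\mu^*(s)\log g^0(s)\le L^*$. With $x\coloneqq\Pi p^*$, \eqref{eq:monotone} gives
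\begin{equation}
 g^*(s)=m_sG_s(p^*(s))\frac{1-x(s)}{1-p^*(s)}\ge g^0(s)\frac{1-x(s)}{1-p^*(s)}. \label{eq:gstar}
\end{equation}
Because $Qp^*=\Pi((p^*)^2)/\Pi p^*\ge x$, Jensen's inequality gives $Q\log(1-p^*)\le\log(1-x)$. The logarithm of the last fraction in \eqref{eq:gstar} therefore has a nonnegative $\mu^*$-average.
\end{proof}

\subsection{Impossibility, possibility, and necessity}

To treat small initial capital, we use the \emph{takeoff condition}
\begin{equation*}
 \tau\coloneqq r\left(\diag\left(m_sG_s(p^*(s))\right)\Pi\right)>1.
\end{equation*}
Since $G_s$ is increasing, it holds whenever expected wealth grows exponentially in the landless economy. Without aggregate risk it is equivalent to $L^*>0$.

\begin{thm}[Land bubbles under aggregate risk]\label{thm:main}
An equilibrium exists from every initial state. Moreover:
\begin{enumerate}
 \item\label{item:imp} If $\rho(0)\le1$, or if $\rho(0)>1$ and $L^*\le0$, every equilibrium is fundamental.
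 \item\label{item:pos} If $\rho(0)>1$ and $L^*>0$, there is $\hat K<\infty$ such that a bubbly equilibrium exists whenever $K_0>\hat K$.
 \item\label{item:nec} If $\rmin>1$ and $L^*>0$, every equilibrium with $K_0>\hat K$ is bubbly. It satisfies $V_t/P_t\le CK_t^{-\theta}$ for all $t$ and some constants $C,\theta>0$.
 \item\label{item:fund} If $\rmin<1$, a fundamental equilibrium exists from every initial state.
\end{enumerate}
If $\tau>1$, parts \ref{item:pos} and \ref{item:nec} hold for every $K_0>0$, with $B_t>0$ almost surely for all $t$.
\end{thm}

Theorem~\ref{thm:main} leaves one knife-edge open: we do not determine whether a fundamental equilibrium exists when $\rho(0)>1$ and $\rmin=1$. Elsewhere it divides the parameter space into regions of impossibility, necessity, and coexistence. Suppose $\rho(0)>1$ and multiply all $F_s$ by a common factor. This leaves $p^*$ unchanged, raises $L^*$, and lowers $\rho(\theta)$ for $\theta>0$. By Lemma~\ref{lem:link}, the economy passes through all three regions, in that order, as the factor increases.

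The two conditions in \eqref{eq:necessity} do different jobs. The first prevents land from becoming negligible. If its price were of order $W_t^{1-\theta}$ with $\theta>0$, a rich economy would discount approximately as the landless one does. When $\rho(\theta)>1$, the resale value of land would then exceed its price. Rents guarantee a price of order at least $W_t^{1-\eta}$. Lemma~\ref{lem:floor} lowers the exponent from $\eta$ to zero in finitely many steps and concludes that $p_t\ge p^*(s_t)$ in every equilibrium. The second condition decides whether rents can justify such a price. The histories that matter for the resale value of land at a distant date are those typical under $Q$. Rents become negligible along them exactly when $L^*>0$.

Without aggregate risk, $\rho(\theta)=(g^0)^{1-\theta}/R$, where $R=mz(0)$ is the landless interest rate. The minimum is then at an endpoint, and $\rmin>1$ says that $R$ is below the growth rates of both wealth and rents. With aggregate risk, the endpoints no longer suffice.

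\paragraph{Pareto productivity}
Suppose only leverage is random and $1-\Phi(z)=z^{-\zeta}$ for $z\ge1$, with $\zeta>1$. Then $e=\zeta/(\zeta-1)$ is constant and $\rho(0)=\beta e$. If $\beta e>1$, then $p^*=1-\zeta(1-\beta)$ in every state, $Q=\Pi$, and $g^*(s)=mz_s(p^*)$. Hence $L^*>0$ if and only if
\begin{equation*}
 \exp\left(\sum_s\mu(s)\log\lambda_s\right)>\frac{(\zeta-1)(1-\beta)}{\beta m^\zeta}.
\end{equation*}
For $m\le1$, the right-hand side is the leverage threshold of \citet{HJT}. It now applies to the long-run geometric mean of leverage, whatever current leverage may be.

This specification also shows why the minimum over $\theta$ is needed. Let $\beta=0.6$, $\zeta=2$, and $F(K)=mK+D$. Let leverage be i.i.d., equal to $2$ or $512$ with probabilities $1/5$ and $4/5$. Choose $m$ so that $g^0=1.2m\sqrt\lambda$ equals $1/4$ or $4$. Then $\rho(0)=\rho(1)=1.2$. The landless economy grows exponentially almost surely, and it assigns an infinite present value to the constant rent. Nevertheless $\rho(1/2)=0.96$, so a fundamental equilibrium exists.

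\section{Stationary bubbles}\label{sec:stationary}

\subsection{Long-run behavior and uniqueness}

Whether there is a bubble depends on $L^*$. What an observer sees depends on $L$.

\begin{thm}[Price--rent ratio]\label{thm:longrun}
Suppose $\rmin>1$ and consider any equilibrium.
\begin{enumerate}
 \item If $L<0$, then $\sup_t\E[K_t^\alpha]<\infty$ and $\sup_t\E[(P_t/D_t)^{\alpha/\eta}]<\infty$ for some $\alpha>0$.
 \item If $L>0$ and $\tau>1$, then $t^{-1}\log(P_t/D_t)\to\eta L$ almost surely.
\end{enumerate}
\end{thm}

Two further monotonicity conditions make the equilibrium unique.

\begin{thm}[Uniqueness and stationarity]\label{thm:unique}
Suppose $\rmin>1$, each $\sigma_s$ is nonincreasing, and each $z_s/A_s$ is strictly increasing. Then there is a continuous function $\mathbf p$ such that $p_t=\mathbf p(K_t,s_t)$ in every equilibrium. In particular, the equilibrium is unique and does not depend on sunspots. If also $L<0$, the Markov process $(K_t,s_t)$ has an ergodic invariant distribution on $(0,\infty)\times S$.
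\end{thm}

The condition on $\sigma_s$ holds in all the examples after Assumption~\ref{asmp:F}. Since
\begin{equation}
 \frac{z_s(p)}{A_s(p)}=\frac{1-p}{(\beta-p)e_s(z_s(p))}, \label{eq:zA}
\end{equation}
the other condition holds whenever $e_s$ is nonincreasing, as for Pareto and exponential productivity. It also allows $e_s$ to increase moderately.

\subsection{Rare credit booms}

Let $S=\{1,2\}$, where state 1 is normal and state 2 is a boom. A boom begins with probability $\Pi(1,2)=\epsilon$ and continues with probability $\Pi(2,2)=\pi\in(0,1)$.

\begin{prop}[Stationary bubbles]\label{prop:rare}
Suppose
\begin{equation*}
 \kappa_1(0)<1,\qquad g^0(1)<1,\qquad \pi g^0(2)>1,\qquad\pi\kappa_2(0)>g^0(2)^\eta.
\end{equation*}
Then $\rmin>1$, $\tau>1$, and $L<0<L^*$ for all sufficiently small $\epsilon>0$. Hence every equilibrium from every initial state has a bubble at every date, while its price--rent ratio is bounded in probability.
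\end{prop}

\begin{proof}
The spectral radius of a nonnegative matrix is at least each diagonal entry. Thus $\rmin\ge\pi\kappa_2(0)g^0(2)^{-\eta}>1$ and $\tau\ge\pi g^0(2)>1$. The fixed point equation in state 1 gives $p^*(1)\le\kappa_1(0)(p^*(1)+\epsilon\beta)$, so $p^*(1)=O(\epsilon)$. In state 2 it reads
\begin{equation*}
 1=\kappa^*(2)\left[\pi+(1-\pi)p^*(1)/p^*(2)\right].
\end{equation*}
Let $\hat p>0$ solve $\pi\kappa_2(\hat p)=1$. The display implies first that $p^*(2)\ge\hat p$, and then that $p^*(2)\to\hat p$ as $\epsilon\to0$. It follows that $Q(2,1)\to0$, while $Q(1,2)=1-(1-\epsilon)\kappa^*(1)\ge1-\kappa_1(0)$. Therefore $\mu^*(2)\to1$, although $\mu(2)\to0$. We conclude that $L\to\log g^0(1)<0$ and $L^*\to\log(m_2A_2(\hat p))$. By \eqref{eq:monotone},
\begin{equation*}
 m_2A_2(\hat p)=m_2G_2(\hat p)\frac{1-\pi\hat p}{1-\hat p}\ge g^0(2)>1.
\end{equation*}
Theorems~\ref{thm:main} and \ref{thm:longrun} give the last statement.
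\end{proof}

The economy spends almost all of its time in the normal state, which could not support a bubble if it were permanent. The bubble measure spends almost all of its time in the boom. Every boom ends, but land becomes so valuable in a long one that the discounted resale value never vanishes. By Theorem~\ref{thm:main}\ref{item:nec}, the bubble accounts for nearly the entire price when capital is high. It deflates after the boom without disappearing.

\paragraph{An example with leverage shocks only}
Let $\beta=0.9$, $F(K)=0.06K+D$, and $1-\Phi(z)=(z-10)^{-2}$ for $z\ge11$. Let $\lambda_1=1.21$, $\lambda_2=25$, and $\pi=0.95$. Writing $y=(\beta\lambda_s/(\beta-p))^{1/2}$, we have $z_s(p)=10+y$ and $e=(10+2y)/(10+y)$. Then
\begin{equation*}
 \kappa_1(0)=10.98/11.1,\qquad g^0(1)=0.6588,\qquad\kappa_2(0)=1.2,\qquad g^0(2)=1.08,
\end{equation*}
so Proposition~\ref{prop:rare} applies. Moreover, $d\log e/d\log y=10y/[(10+2y)(10+y)]<1/5$. By \eqref{eq:zA},
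\begin{equation*}
 (\beta-p)\frac{d}{dp}\log\frac{z_s}{A_s}=\frac{0.1}{1-p}-\frac12\frac{d\log e}{d\log y}>0,
\end{equation*}
so Theorem~\ref{thm:unique} applies as well. Started from an ergodic distribution, the unique equilibrium has a stationary price--rent ratio, a stationary positive rent share, and a stationary positive bubble. The mean log return on land is $\E\log(1+D_t/P_t)>0$, which exceeds the mean growth rate of zero. Neither a trendless price--rent ratio nor an average return above the growth rate rules out a bubble.

\subsection{Explosive prices without bubbles}

For independent leverage shocks, the shape of the productivity distribution determines the direction of the gap between $L^*$ and $L$.

\begin{prop}[Independent leverage shocks]\label{prop:iid}
Suppose $\Phi$ and $F$ do not depend on the state, leverage is i.i.d.\ and not constant, and $\rho(0)>1$. If $e$ is strictly increasing on the support of $\Phi$, then $L^*>L$. If it is strictly decreasing, then $L^*<L$. In the latter case, there is a nonempty open interval of values of $m$ for which every equilibrium is fundamental and $P_t/D_t\to\infty$ almost surely at an exponential rate.
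\end{prop}

\begin{proof}
Here $x=\Pi p^*$ is a constant and $\mu^*(s)=\mu(s)p^*(s)/x$. Hence $L^*-L=\operatorname{Cov}_\mu(p^*,\log g^*)/x$. Put $X\coloneqq x/(1-x)$ and $\xi_s\coloneqq z_s(p^*(s))$. Solving $h_s(p^*(s))=x$ gives
\begin{equation*}
 p^*(s)=\frac{\beta Xe(\xi_s)}{1+Xe(\xi_s)},\qquad g^*(s)=\frac{m\beta\xi_se(\xi_s)}{1+(1-\beta)Xe(\xi_s)}.
\end{equation*}
By \eqref{eq:cutoff}, $\xi_s$ determines $\lambda_s$, so the $\xi_s$ are not all equal. As a function of $\xi_s$, the share $p^*$ moves in the same direction as $e$. The growth factor $g^*$ is strictly increasing in both cases. This is clear if $e$ is increasing. If $e$ is decreasing, it holds because $ze(z)=\E[Z\mid Z\ge z]$ is increasing. The sign of the covariance follows.

Suppose $e$ is decreasing. Both $L$ and $L^*$ equal $\log m$ plus a constant, so $L^*<0<L$ on an open interval of values of $m$. There, Lemma~\ref{lem:link} gives $\rmin>1$. Since $g^*$ and $1-p^*$ are positively correlated, \eqref{eq:gstar} gives
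\begin{equation*}
 \tau=\sum_s\mu(s)g^*(s)\frac{1-p^*(s)}{1-x}\ge\sum_s\mu(s)g^*(s)\ge\exp(L)>1.
\end{equation*}
Theorems~\ref{thm:main} and \ref{thm:longrun} complete the proof.
\end{proof}

Under exponential productivity with decay rate $\gamma$, the ratio $e(z)=1+1/(\gamma z)$ is strictly decreasing. Land is then most valuable relative to wealth when credit is tight and growth is low. The price outgrows rents along almost every history. It is nevertheless fully backed by the rents paid along the increasingly unlikely histories in which growth stalls.

\section{Concluding remarks}

Under recurrent aggregate shocks, bubble necessity is governed by the two conditions in \eqref{eq:necessity}, and neither requires the economy to outgrow rents. What the bubble needs is growth along the histories in which land is most valuable. These may be rare enough to leave the economy stationary. The exact characterization relies on log utility, serially independent idiosyncratic productivity, and insurable aggregate risk. We have not established whether it extends to other preferences, or how large stationary bubbles are in a calibrated economy.

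\appendix
\section{Proofs}

Fix $k>0$ and restrict attention to $K_0\ge k$. The letters $c$ and $C$ denote positive constants that depend only on the primitives and $k$, and may change from line to line. Relations between random variables hold almost surely. We drop the subscript $s_t$ from functions evaluated at date $t$, and write $\sigma_t\coloneqq\sigma(K_t)$ and $d_t\coloneqq D_t/W_t=n_t-p_t$. Note that $(1-\beta)\sigma_t\le d_t\le\sigma_t\le n_t<1$.

Assumption~\ref{asmp:F} implies $F_s'\ge m_s$, $m_sK\le F_s(K)\le C(1+K)$, and
\begin{equation}
 \log\frac{F_s(K)}{m_sK}=\int_K^\infty\frac{\sigma_s(u)}{u}\,du. \label{eq:AP}
\end{equation}
This expression is $O(K^{-\eta})$ as $K\to\infty$ and diverges as $K\to0$.

We also use a standard fact from Perron--Frobenius theory. If $Q$ is an irreducible stochastic matrix with stationary distribution $\nu$ and $g$ is a positive vector, then
\begin{equation}
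 \frac{d}{d\theta}\log r\left(\diag(g^\theta)Q\right)\Big|_{\theta=0}=\sum_s\nu(s)\log g(s). \label{eq:perron}
\end{equation}

\subsection{Preliminary lemmas}

\begin{lem}[Uniform bounds]\label{lem:bounds}
There are $\bar p<\beta$, $\underline k>0$, and $\Lambda>1$ such that every equilibrium satisfies
\begin{equation*}
 p_t\le\bar p,\qquad K_t\ge\underline k,\qquad 1/\Lambda\le K_{t+1}/K_t\le\Lambda.
\end{equation*}
The same bounds hold for $t<T$ for any adapted process with $p_t\in[0,\beta)$ that satisfies \eqref{eq:K} and $h(p_t)\le\E_tn_{t+1}$ for $t<T$.
\end{lem}

\begin{proof}
The inequality $h(p_t)\le\E_tn_{t+1}$ is \eqref{eq:capital} with ``$\le$'' in place of equality. Let $f_t\coloneqq F(K_t)$, so that $f_t\le W_t\le f_t/(1-\beta)$. Given $\cF_t$, the variable $f_{t+1}$ depends only on $s_{t+1}$. Each possible successor has probability at least the smallest positive entry of $\Pi$. Since $F_s'\ge m_s$, there is a constant $C_1$ such that
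\begin{equation}
 G(p_t)f_t\le C_1f_{t+1}. \label{eq:Gbound}
\end{equation}
Choose $p_1<\beta$ with $G_s(p_1)\ge C_1$ for all $s$. If $p_t\ge p_1$, then $f_{t+1}\ge f_t$. If $p_t<p_1$, then $K_{t+1}\ge cf_t$. Because $F_s$ is increasing and $F_s(K)/K\to\infty$ as $K\to0$, this implies $f_{t+1}\ge\min\{f_t,\underline f\}$ for a constant $\underline f>0$. Hence $f_t\ge\min\{f_0,\underline f\}\ge c$.

Since $A_s$ is bounded, $f_{t+1}\le C(1+f_t)\le Cf_t$. Then \eqref{eq:Gbound} bounds $G(p_t)$, so $p_t\le\bar p<\beta$. The remaining bounds follow from \eqref{eq:K}.
\end{proof}

\begin{lem}[Existence]\label{lem:exist}
An equilibrium exists from every initial state. If $\rho(0)>1$, there is one with $p_t\ge p^*(s_t)$ for all $t$. If $\rho(\theta)<1$ for some $\theta\in(0,\eta]$, there is one with $p_t\le CK_t^{-\theta}$ for all $t$.
\end{lem}

\begin{proof}
We work on the tree of histories of $(s_t)$. Fix a horizon $T$, a cap $\hat p\in(\bar p,\beta)$, and a terminal condition, either $p_T=0$ or $p_T=p^*(s_T)$. Given values $p_t\in[0,\hat p]$ at the finitely many nodes with $t<T$, generate capital by \eqref{eq:K} and update $p_t$ to $\min\{\hat p,\Gamma(\E_tn_{t+1})\}$. This map is continuous, so it has a fixed point by Brouwer's theorem. By Lemma~\ref{lem:bounds}, the cap does not bind. Thus \eqref{eq:p} holds for $t<T$.

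Along a subsequence of horizons, $p_t$ converges at every node to a limit in $[0,\bar p]$. The limit satisfies \eqref{eq:K} and \eqref{eq:p}, and it is positive because $n_{t+1}>0$. With the terminal condition $p^*$, backward induction gives $p_t\ge\Gamma(\E_tp_{t+1})\ge p^*(s_t)$, and the limit inherits this bound.

Now suppose $\rho(\theta)<1$, let $\psi$ be the associated Perron vector, and use the terminal condition $p_T=0$. Since $W_t\le C(1+K_t)$ and $\theta\le\eta$, there is $C_0$ such that $d_t\le C_0\psi(s_t)(W_t/m_{s_t})^{-\theta}$. Put $C_2\coloneqq C_0/(1-\rho(\theta))$. We claim that
\begin{equation}
 n_t\le C_2\psi(s_t)(W_t/m_{s_t})^{-\theta}\qquad(t\le T). \label{eq:super}
\end{equation}
This holds at $T$, because $n_T=d_T$. Suppose it holds at $t+1$. Since $(1-n_{t+1})W_{t+1}\ge m_{s_{t+1}}K_{t+1}$, we obtain
\begin{equation*}
 \frac{n_{t+1}}{(1-n_{t+1})^\theta}\le C_2\psi(s_{t+1})K_{t+1}^{-\theta}.
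\end{equation*}
The function $n/(1-n)^\theta$ is convex. With $x_t\coloneqq\E_tn_{t+1}=h(p_t)$, Jensen's inequality gives $x_t\le C_2(\Pi\psi)(s_t)[K_{t+1}/(1-x_t)]^{-\theta}$. By \eqref{eq:monotone}, $K_{t+1}/(1-x_t)=G(p_t)W_t\ge G(0)W_t$ and $\kappa(p_t)\le\kappa(0)$. Therefore
\begin{equation*}
 p_t=\kappa(p_t)x_t\le C_2\kappa(0)(\Pi\psi)(s_t)[G(0)W_t]^{-\theta}=\rho(\theta)C_2\psi(s_t)(W_t/m_{s_t})^{-\theta}.
\end{equation*}
Adding $d_t$ proves \eqref{eq:super} at $t$. The bound passes to the limit, and $W_t\ge m_{s_t}K_t$ gives the last statement.
\end{proof}

\begin{lem}[Price floor]\label{lem:floor}
If $\rmin>1$, every equilibrium satisfies $p_t\ge p^*(s_t)$ for all $t$.
\end{lem}

\begin{proof}
Put $\omega\coloneqq\rmin^{1/3}>1$. By \eqref{eq:p} and Lemma~\ref{lem:bounds},
\begin{equation}
 p_t\ge\beta\E_t\sigma_{t+1}\ge cK_t^{-\eta}. \label{eq:base}
\end{equation}
By \eqref{eq:K} and continuity, there are $\varepsilon>0$ and $\bar K$ such that, whenever $p_t<\varepsilon$ and $K_t>\bar K$,
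\begin{equation}
 \kappa(p_t)(K_{t+1}/K_t)^{-\theta}\ge\omega^{-1}\kappa(0)g^0(s_t)^{-\theta}\quad\text{for all }\theta\in[0,\eta]. \label{eq:near}
\end{equation}
By \eqref{eq:base}, we may shrink $\varepsilon$ so that $p_t<\varepsilon$ implies $K_t>\bar K$. Choose $\delta>0$ such that $\eta/\delta$ is an integer and $\Lambda^\delta\le\omega$.

Suppose that $p_t\ge cK_t^{-\theta}$ for all $t$, for some $\theta\in[\delta,\eta]$. We show that such a bound also holds with exponent $\theta-\delta$. Let $\psi$ be the Perron vector for $\rho(\theta)$. For $N\ge1$, define
\begin{equation*}
 v_t^N\coloneqq\psi(s_t)K_t^{-\theta}\min\{K_t,N\}^\delta.
\end{equation*}
Since $K_t\ge\underline k$ and $\delta\le\theta$, we have $v_t^N\le C_3$ for a constant independent of $N$. Let $c_N$ be the largest number such that $p_t\ge c_Nv_t^N$ for all $t$. It is finite, and it is positive by hypothesis. If $p_t\ge\varepsilon$, then $p_t\ge(\varepsilon/C_3)v_t^N$. If $p_t<\varepsilon$, then \eqref{eq:p} and \eqref{eq:near} give
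\begin{equation*}
 p_t\ge c_N\kappa(p_t)\E_tv_{t+1}^N\ge c_N\omega^{-1}\Lambda^{-\delta}\rho(\theta)v_t^N\ge\omega c_Nv_t^N.
\end{equation*}
Thus $c_N\ge\min\{\varepsilon/C_3,\omega c_N\}$. Because $\omega>1$, this forces $c_N\ge\varepsilon/C_3$. Letting $N\to\infty$ yields $p_t\ge cK_t^{-(\theta-\delta)}$.

Starting from \eqref{eq:base} and repeating this step $\eta/\delta$ times, we obtain $p_t\ge c$ for all $t$. Iterating $p_t\ge\Gamma(\E_tp_{t+1})$ gives $p_t\ge(\cT^n(c\one))(s_t)$ for every $n$. Lemma~\ref{lem:rentless} completes the proof.
\end{proof}

\begin{lem}[High capital]\label{lem:high}
Suppose $\rho(0)>1$. The following statements hold uniformly over dates and over equilibria that satisfy $p_t\ge p^*(s_t)$ for all $t$.
\begin{enumerate}
 \item\label{item:turnpike} The differences $p_t-p^*(s_t)$ and $K_{t+1}/K_t-g^*(s_t)$ tend to zero as $K_t\to\infty$.
 \item\label{item:takeoff} If $\tau>1$, then for every $\hat K$ there are $n$ and $\delta>0$ such that $\Pr(K_{t+n}>\hat K\mid\cF_t)\ge\delta$.
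\end{enumerate}
\end{lem}

\begin{proof}
\ref{item:turnpike} For $0<\delta<1-\beta$, let $(\cT_\delta v)(s)\coloneqq\Gamma_s((\Pi v)(s)+\delta)$. Given $\varepsilon>0$, Lemma~\ref{lem:rentless} and continuity let us choose first $n$ and then $\delta$ so that $\cT_\delta^n(\beta\one)\le p^*+\varepsilon\one$. If $K_t$ is large enough, Lemma~\ref{lem:bounds} implies $\sigma_{t+j}\le\delta$ for $j=1,\dots,n$. Backward induction from $p_{t+n}\le\beta$ then gives $p_t\le p^*(s_t)+\varepsilon$. The second claim follows from \eqref{eq:K}.

\ref{item:takeoff} Let $\psi$ be the Perron vector for $\tau$, and put $X_t\coloneqq\psi(s_t)W_t/m_{s_t}$. Since $F_s'\ge m_s$ and $G(p_t)\ge G(p^*(s_t))$, equation \eqref{eq:capital} implies
\begin{equation*}
 \E_t\left[\frac{\psi(s_{t+1})}{(\Pi\psi)(s_t)}\frac{X_t}{X_{t+1}}\right]\le\frac1\tau.
\end{equation*}
The first fraction is a bounded weight with conditional mean one. Fix $\tau_1\in(1,\tau)$. By Markov's inequality, the weighted probability of $X_{t+1}<\tau_1X_t$ is at most $\tau_1/\tau<1$. Hence $\Pr(X_{t+1}\ge\tau_1X_t\mid\cF_t)\ge c$. Iterating, and using $c\le X_t\le C(1+K_t)$, proves the claim.
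\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Existence is in Lemma~\ref{lem:exist}. Let $b_t\coloneqq B_t/W_t$. By \eqref{eq:SDF},
\begin{equation}
 0\le b_t\le p_t,\qquad b_t=\kappa(p_t)\E_tb_{t+1}. \label{eq:b}
\end{equation}

\paragraph{Part \ref{item:imp} when $\rho(0)\le1$}
Since $\kappa$ is decreasing, \eqref{eq:b} gives $h(b_t)\le\E_tb_{t+1}$. Hence $b_0\le(\cT^n(\beta\one))(s_0)\to0$ by Lemma~\ref{lem:rentless}.

\paragraph{Part \ref{item:imp} when $\rho(0)>1$ and $L^*\le0$}
By Lemmas~\ref{lem:link} and \ref{lem:floor}, every equilibrium satisfies $p_t\ge p^*(s_t)$. The process
\begin{equation*}
 Z_T\coloneqq\prod_{t<T}\frac{Q(s_t,s_{t+1})}{\Pi(s_t,s_{t+1})}=\frac{p^*(s_T)}{p^*(s_0)}\prod_{t<T}\kappa^*(s_t)
\end{equation*}
is a positive martingale with mean one. By Kolmogorov's extension theorem, it defines a law $\Pr^*$ on the space of paths of $(s_t,K_t,p_t)$. Under this law, $(s_t)$ is a Markov chain with transition matrix $Q$. Almost sure relations among finitely many coordinates remain valid. Iterating \eqref{eq:b} and applying bounded convergence, we obtain
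\begin{equation*}
 b_0\le C\E^*\prod_{t=0}^\infty\frac{\kappa(p_t)}{\kappa^*(s_t)},
\end{equation*}
where each factor is at most one.

Suppose $b_0>0$. Then the product is positive on an event $\Omega_0$ with $\Pr^*(\Omega_0)>0$. Since $\kappa_s'$ is bounded away from zero on $[0,\bar p]$, we have $\sum_t(p_t-p^*(s_t))<\infty$ on $\Omega_0$. By \eqref{eq:p},
\begin{equation*}
 h(p_t)-h(p^*(s_t))\ge\E_td_{t+1}\ge cK_{t+1}^{-\eta},
\end{equation*}
and $h_s$ is Lipschitz on $[0,\bar p]$. Therefore $\sum_tK_t^{-\eta}<\infty$ on $\Omega_0$, and in particular $K_t\to\infty$. By \eqref{eq:K} and \eqref{eq:AP},
\begin{equation*}
 \left|\log\frac{K_{t+1}}{K_t}-\log g^*(s_t)\right|\le C\left(p_t-p^*(s_t)+K_t^{-\eta}\right),
\end{equation*}
which is summable on $\Omega_0$. Hence $\sum_{t<T}\log g^*(s_t)\to+\infty$ on $\Omega_0$.

Sampled at the returns of $(s_t)$ to $s_0$, this sum is a random walk under $\Pr^*$. Its increments are integrable, with mean $L^*/\mu^*(s_0)\le0$. Such a walk tends to $+\infty$ with probability zero, by the law of large numbers if the mean is negative and by Chung--Fuchs recurrence if it is zero. This contradiction proves $b_0=0$.

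\paragraph{Parts \ref{item:pos} and \ref{item:nec}}
Suppose $\rho(0)>1$ and $L^*>0$, and consider an equilibrium with $p_t\ge p^*(s_t)$. One exists by Lemma~\ref{lem:exist}. If $\rmin>1$, every equilibrium has this property by Lemma~\ref{lem:floor}.

The matrix $\diag(\kappa^*(g^*)^{-\theta})\Pi$ is similar to $\diag((g^*)^{-\theta})Q$. By \eqref{eq:perron}, its spectral radius is below one for some $\theta\in(0,\eta]$. Let $\psi$ be its Perron vector and put $Y_t\coloneqq\psi(s_t)K_t^{-\theta}$. By Lemma~\ref{lem:high}\ref{item:turnpike}, there are $\gamma<1$ and $\bar K$ such that
\begin{equation}
 \kappa(p_t)\E_tY_{t+1}\le\gamma Y_t\quad\text{whenever }K_t\ge\bar K. \label{eq:drift}
\end{equation}
Let $v_t^n$ be the present value of the next $n$ rents divided by $W_t$. Then $v_t^0=0$, $v_t^n\le\beta$, and $v_t^{n+1}=\kappa(p_t)\E_t[v_{t+1}^n+d_{t+1}]$. Choose $C_0$ with $d_t\le C_0Y_t$. Then choose $C_4$ so large that $\gamma(C_4+C_0)\le C_4$ and that $C_4Y_t\ge\beta$ whenever $K_t<\bar K$. Induction on $n$ gives $v_t^n\le C_4Y_t$ for all $t$. Letting $n\to\infty$ and using $p_t\ge\min p^*$, we obtain $V_t/P_t\le CK_t^{-\theta}$.

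Thus $B_t>0$ whenever $K_t$ exceeds a constant $\hat K$. Taking $k=1$ and $\hat K\ge1$ proves both parts. If $\tau>1$, take $k=K_0$ instead. Lemma~\ref{lem:high}\ref{item:takeoff} gives $\Pr(b_{t+n}>0\mid\cF_t)>0$, and \eqref{eq:b} then gives $b_t>0$.

\paragraph{Part \ref{item:fund}}
By continuity, $\rho(\theta)<1$ for some $\theta\in(0,\eta]$. Let $\psi$ be the associated Perron vector and put $Y_t\coloneqq\psi(s_t)K_t^{-\theta}$. Lemma~\ref{lem:exist} provides an equilibrium with $p_t\le CY_t$. In it, $p_t\to0$ and $K_{t+1}/K_t-g^0(s_t)\to0$ uniformly as $K_t\to\infty$. Hence \eqref{eq:drift} again holds for some $\gamma<1$ and $\bar K$.

Let $R\le1$ be the smallest number such that $b_t\le Rp_t$ for all $t$. If $K_t<\bar K$, then $d_{t+1}\ge\delta$ for a constant $\delta\in(0,1)$, so $p_{t+1}\le(1-\delta)n_{t+1}$. By \eqref{eq:b} and \eqref{eq:p}, this gives $b_t\le(1-\delta)Rp_t$. Thus
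\begin{equation*}
 u_t\coloneqq\left(b_t-(1-\delta)Rp_t\right)^+
\end{equation*}
vanishes when $K_t<\bar K$. At all dates, $u_t\le\kappa(p_t)\E_tu_{t+1}$ and $u_t\le CY_t$. Repeated use of \eqref{eq:drift} gives $u_t\le\gamma^nCY_t$ for every $n$, so $u_t=0$. Therefore $R\le(1-\delta)R$, which implies $R=0$. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:longrun}}

By Lemma~\ref{lem:floor}, we have $p_t\ge p^*(s_t)$. Hence Lemma~\ref{lem:high} applies, and $cK_t^\eta\le P_t/D_t\le CK_t^\eta$.

Suppose $L<0$. By \eqref{eq:perron}, the matrix $\diag((g^*)^\alpha)\Pi$ has spectral radius below one for some $\alpha>0$. Let $\psi$ be its Perron vector and put $Y_t\coloneqq\psi(s_t)K_t^\alpha$. Lemmas~\ref{lem:bounds} and \ref{lem:high}\ref{item:turnpike} give $\E_tY_{t+1}\le\gamma Y_t+C$ for some $\gamma<1$. Hence $\sup_t\E Y_t<\infty$.

Suppose $L>0$ and $\tau>1$. The same argument with a negative exponent gives a process $Y_t=\psi(s_t)K_t^{-\alpha}$ such that $\E_tY_{t+1}\le\gamma Y_t$ whenever $K_t\ge\bar K$. Start at a date $u$ with $K_u>\hat K>\bar K$, and let $T$ be the first later date with $K_T<\bar K$. The stopped process is a supermartingale. Hence $\Pr(T<\infty\mid\cF_u)\le C(\bar K/\hat K)^\alpha$, which is at most $1/2$ for large $\hat K$. Moreover, $\E_u\sum_{u\le t<T}Y_t<\infty$, so $K_t\to\infty$ on $\{T=\infty\}$.

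Combining this with Lemma~\ref{lem:high}\ref{item:takeoff}, we find $\Pr(K_t\to\infty\mid\cF_u)\ge c$ for every $u$. By L\'evy's zero--one law, $K_t\to\infty$ almost surely. Lemma~\ref{lem:high}\ref{item:turnpike} and the ergodic theorem for $(s_t)$ then give $t^{-1}\log K_t\to L$. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:unique}}

Write $O(x)\coloneqq x/(1-x)$ for the odds of $x$, and let $x_t\coloneqq\E_tn_{t+1}$. Then $P_t=O(p_t)F(K_t)$, and the definitions imply
\begin{gather}
 O(n_t)=\frac{O(p_t)+\sigma_t}{1-\sigma_t}=\frac{P_t+D_t}{K_tF'(K_t)}, \label{eq:odds_n}\\
 O(x_t)=O(p_t)\frac{z(p_t)}{A(p_t)}=\frac{P_tz(p_t)}{K_{t+1}}. \label{eq:odds_x}
\end{gather}
Take any two equilibria, placed independently on a product space, and any date in each. Label the variables at these dates by subscripts 1 and 2. On the event that the two current states coincide, define
\begin{equation*}
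 \Delta\coloneqq\min\left\{\frac{O(p_1)}{O(p_2)},\frac{P_1}{P_2}\right\}.
\end{equation*}
The minimum is the first ratio if $K_1\ge K_2$ and the second otherwise. Let $R$ be the smallest almost sure upper bound for $\Delta$ over all such choices. It is finite by Lemmas~\ref{lem:bounds} and \ref{lem:floor}. We show that $R\le1$.

Suppose $R>1$, and consider the event $\Delta>R_0\coloneqq(1+R)/2$. There, $p_1-p_2$ is bounded below by a positive constant. By strict monotonicity and compactness, there is $\delta>0$ such that
\begin{equation}
 \frac{z(p_1)}{z(p_2)}\ge1+\delta,\qquad\frac{(z/A)(p_1)}{(z/A)(p_2)}\ge1+\delta. \label{eq:gap}
\end{equation}
Mark next-period variables by a superscript $+$. Both $K_1^+$ and $K_2^+$ are already known.

We use the following observation. Suppose that $O(n_1^+)\le\nu\,O(n_2^+)$ whenever the next states coincide, for some currently known $\nu\ge1$. This says that $n_1^+\le\nu n_2^+/(1+(\nu-1)n_2^+)$, whose right-hand side is concave in $n_2^+$. Take conditional expectations given each common next state $s'$, and average with weights $\Pi(s,s')$. Jensen's inequality gives $O(x_1)\le\nu\,O(x_2)$.

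If $K_1^+\ge K_2^+$, then at coinciding next states we have $O(p_1^+)\le R\,O(p_2^+)$ and $\sigma_1^+\le\sigma_2^+$. By the first equality in \eqref{eq:odds_n}, the observation applies with $\nu=R$. Equations \eqref{eq:odds_x} and \eqref{eq:gap} then give $O(p_1)/O(p_2)\le R/(1+\delta)$.

If $K_1^+<K_2^+$, then at coinciding next states we have $P_1^+\le RP_2^+$. Concavity of $F_{s'}$ gives $D_1^+\le D_2^+$ and $F_{s'}'(K_1^+)\ge F_{s'}'(K_2^+)$. By the second equality in \eqref{eq:odds_n}, the observation applies with $\nu=RK_2^+/K_1^+$. Equations \eqref{eq:odds_x} and \eqref{eq:gap} then give $P_1/P_2\le R/(1+\delta)$.

In all cases $\Delta\le\max\{R_0,R/(1+\delta)\}<R$, which contradicts the definition of $R$. Hence $R\le1$. Applying this in both orders, and recalling that $k$ is arbitrary, we find that at coinciding states
\begin{equation}
 K_1\ge K_2\quad\Longrightarrow\quad p_1\le p_2\ \text{ and }\ P_1\ge P_2. \label{eq:order}
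\end{equation}
At date 0, \eqref{eq:order} shows that $p_0$ is a function $\mathbf p(K_0,s_0)$ of the initial state. This function is nonincreasing in $K$, while $O(\mathbf p)F_s$ is nondecreasing, so it is continuous. Now compare date $t$ of any equilibrium with date 0 of the equilibria starting from rational levels of capital. Then \eqref{eq:order} and continuity give $p_t=\mathbf p(K_t,s_t)$.

Finally, $(K_t,s_t)$ is a Feller Markov process. If $L<0$, its laws are tight on $(0,\infty)\times S$ by Lemma~\ref{lem:bounds} and Theorem~\ref{thm:longrun}. The Krylov--Bogolyubov theorem gives an invariant distribution, and its ergodic decomposition gives an ergodic one. \hfill\qedsymbol

\end{document}
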